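\documentclass[a4paper,twoside,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\widehat{\mathbb F_n}}
\newcommand{\E}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}

\title[A short proof of free group hypercontractivity]{A short proof of sharp hypercontractivity for free group von Neumann algebras}
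\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xie and Zhang \cite{XZ} that, for $1<p\le q<\infty$, the Poisson semigroup of the free group $\F_n$ satisfies
\[
        \|P_t:L_p(\M)\to L_q(\M)\|\le1
        \qquad\textnormal{exactly when}\qquad
        e^{-2t}\le\frac{p-1}{q-1}.
\]
The group enters through the Sobolev inequality $\|y\|_3^2\le\|y\|_2^2+\E(y)$ for positive $y$, where $\E$ is the word-length Dirichlet form. This is the bound $\Tr(H^3)\le\|H\|_{\HS}^3$ for a single matrix $H$. We then show, using the cubic majorant of Frank and Ivanisvili \cite{FI}, that on any tracial probability space such an inequality implies the logarithmic Sobolev inequality with no loss in the constant. It is enough to apply it to $x$ plus a suitable scalar.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1\le n\le\infty$. Denote by $\M$ the von Neumann algebra of the free group $\F_n$, by $\lambda_g$ its canonical unitaries, and by $\tau$ its canonical trace. The norm of $L_p(\M)$ is $\|x\|_p=\tau(|x|^p)^{1/p}$; see \cite{PX}. With $|g|$ the length of the reduced word $g$, the Poisson semigroup $P_t=e^{-tL}$ and its generator act by
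\[
        P_t\lambda_g=e^{-t|g|}\lambda_g,\qquad L\lambda_g=|g|\lambda_g.
\]
By a theorem of Haagerup \cite{Haa}, the maps $P_t$ are unital and completely positive on $\M$. They preserve $\tau$ and are symmetric with respect to it, and so they extend to contractions of every $L_p(\M)$.

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Xie--Zhang \cite{XZ}]\label{thm:hc}
For $1<p\le q<\infty$ and $t\ge0$, the map $P_t$ is a contraction from $L_p(\M)$ to $L_q(\M)$ if and only if
\[
        t\ge\frac12\log\frac{q-1}{p-1}.
\]
\end{theorem}

Special cases go back to Junge, Palazuelos, Parcet, Perrin and Ricard \cite{JPPPR}, to Junge, Palazuelos, Parcet and Perrin \cite{JPPP}, and to Ricard and Xu \cite{RX}. The proof of the full statement in \cite{XZ} combines a sharp bound for the third moment of a centered element with a rescaled form of the cubic majorant of Frank and Ivanisvili \cite{FI}. Yao then found two other proofs, one by excluding solutions of an Euler--Lagrange equation \cite{Yao1} and one by differentiating the log-Sobolev deficit along the semigroup \cite{Yao2}. Both use a spectral representation for derivations and a length-weighted cubic estimate.

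All three proofs pass through the log-Sobolev inequality, and so does ours. Write $\hat x(g)=\tau(x\lambda_g^*)$ and
\[
        \E(x)=\sum_{g\in\F_n}|g|\,|\hat x(g)|^2\in[0,\infty],
        \qquad
        \Ent(z)=\tau(z\log z)-\tau(z)\log\tau(z).
\]

\begin{theorem}[\cite{XZ}]\label{thm:lsi}
Every positive $x\in\M$ satisfies
\begin{equation}\label{eq:lsi}
        \Ent(x^2)\le2\E(x).
\end{equation}
\end{theorem}

We obtain \eqref{eq:lsi} by chaining two inequalities. The first is the Sobolev inequality
\begin{equation}\label{eq:sobolev}
        \|y\|_3^2\le\|y\|_2^2+\E(y),\qquad y\ge0.
\end{equation}
It holds because triangles in a tree are tripods and a reduced word $g$ can be cut in two in $|g|+1$ ways. The second has nothing to do with groups: for every nonzero $x\ge0$ there is a scalar $\rho>0$ such that
\begin{equation}\label{eq:shift}
        \Ent(x^2)\le2\bigl(\|x+\rho\1\|_3^2-\|x+\rho\1\|_2^2\bigr).
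\end{equation}
Since $\E$ does not see scalars, \eqref{eq:lsi} follows at once. The shift is what makes the constant sharp. The usual deduction by Jensen's inequality gives only $\Ent(x^2)\le2\log\tau(x^3)\le3\E(x)$ when $\|x\|_2=1$.

Several ingredients are borrowed. The cancellation pattern behind \eqref{eq:sobolev} is Haagerup's \cite{Haa}, and the scalar inequality behind \eqref{eq:shift} is from \cite{FI}. From \cite{XZ} come the ideas of bounding a third moment by the trace of the cube of a Hankel matrix and of using the majorant at a scale that depends on $x$. The new point is \eqref{eq:shift}, which allows the crude estimate \eqref{eq:sobolev} to replace the finer cubic estimates of \cite{XZ,Yao1,Yao2}. As a result we do not separate the mean, decompose according to word length, estimate products of homogeneous components, or split the cubic sum into pieces. No scalar inequality is left to check at the end.

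We prove \eqref{eq:sobolev} in Section \ref{sec:sobolev} and \eqref{eq:shift} in Section \ref{sec:main}. The latter section also includes, for completeness, the standard passage from Theorem \ref{thm:lsi} to Theorem \ref{thm:hc}, which \cite{XZ} quotes without proof. Section \ref{sec:extension} treats the other examples of \cite{XZ}.

\section{The Sobolev inequality}\label{sec:sobolev}

\begin{proposition}[Sobolev inequality]\label{prop:sobolev}
For every $y\in\M$,
\[
        |\tau(y^3)|\le\bigl(\|y\|_2^2+\E(y)\bigr)^{3/2}.
\]
In particular, \eqref{eq:sobolev} holds for positive $y\in\M$.
\end{proposition}

\begin{proof}
We may assume $\E(y)<\infty$. Define a matrix indexed by $\F_n$ by
\[
        H(a,b)=
        \begin{cases}
        |\hat y(ab^{-1})|&\text{if }|ab^{-1}|=|a|+|b|,\\
        0&\text{otherwise}.
        \end{cases}
\]
Each $g$ has exactly $|g|+1$ factorizations $g=ab^{-1}$ without cancellation, so
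\[
        \|H\|_{\HS}^2=\sum_g(|g|+1)|\hat y(g)|^2=\|y\|_2^2+\E(y).
\]
If $g_1g_2g_3=e$, let $b$ be the longest common prefix of the reduced words $g_1^{-1}$ and $g_2$. Then there are $a,c$ such that
\[
        g_1=ab^{-1},\qquad g_2=bc^{-1},\qquad g_3=ca^{-1},
\]
with no cancellation in the first two products because $b$ is a common prefix, and none in the third because $b$ is the longest one. The triple $(a,b,c)$ determines $(g_1,g_2,g_3)$. Parseval's identity and the Cauchy--Schwarz inequality therefore give
\begin{align*}
        |\tau(y^3)|
        &\le\sum_{g_1g_2g_3=e}|\hat y(g_1)\hat y(g_2)\hat y(g_3)|
        \le\sum_{a,b,c}H(a,b)H(b,c)H(c,a)\\
        &=\Tr(H^3)\le\|H^2\|_{\HS}\|H\|_{\HS}\le\|H\|_{\HS}^3.\qedhere
\end{align*}
\end{proof}

\begin{remark}[Relation to earlier estimates]
Let $y\in\C[\F_n]$ be positive, and put $m=\tau(y)$, $S=\|y-m\1\|_2$ and $Q=(\E(y)-S^2)^{1/2}$. The third-moment estimate of \cite{XZ} can be written as
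\[
        \tau(y^3)\le\Tr\left[\begin{pmatrix}m&S\\S&Q\end{pmatrix}^{3}\right].
\]
This $2\times2$ matrix has the same Hilbert--Schmidt norm as $H$, so \eqref{eq:sobolev} is a weakening of that estimate. Sobolev embeddings for $\M$ with unspecified constants were obtained by Youn \cite{Youn}. Inequality \eqref{eq:sobolev} has the same form as Beckner's sharp $L_3$ inequality on the sphere $\mathbb S^3$ \cite{Bec}, with the degree of a spherical harmonic in the role of word length.
\end{remark}

\section{The shift lemma and proof of the main theorem}\label{sec:main}

\begin{lemma}[Shift lemma]\label{lem:shift}
Let $\tau$ be a faithful normal tracial state on a von Neumann algebra $\mathcal N$, and let $x\in\mathcal N$ be positive and nonzero. There is $\rho>0$ with $\|x+\rho\1\|_3=2\rho$, and \eqref{eq:shift} holds for this $\rho$.
\end{lemma}

\begin{proof}
The continuous function $\rho\mapsto\|\rho^{-1}x+\1\|_3$ tends to $\infty$ as $\rho\to0$ and to $1$ as $\rho\to\infty$, so it takes the value $2$. Both sides of \eqref{eq:shift} are homogeneous of degree two in $(x,\rho)$. We may thus assume $\rho=1$, so that $y=x+\1$ has $\|y\|_3=2$.

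The function $\varphi(s)=s^2\log s^2-s^2+1$ has fourth derivative $-4/s^2<0$. Hence on $[0,\infty)$ it lies below its cubic Taylor polynomial at $1$, which is the majorant of \cite{FI}:
\[
        \varphi(s)\le2(s-1)^2+\tfrac23(s-1)^3
        =\tfrac23\bigl((s+1)^3-3(s+1)^2+4\bigr).
\]
Using $m\log m\ge m-1$ for $m=\tau(x^2)$, and then $\tau(y^3)=8$, we obtain
\[
        \Ent(x^2)\le\tau(\varphi(x))
        \le\tfrac23\bigl(8-3\|y\|_2^2+4\bigr)
        =2\bigl(\|y\|_3^2-\|y\|_2^2\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
For $x\ne0$, Lemma \ref{lem:shift} and Proposition \ref{prop:sobolev} give
\[
        \Ent(x^2)\le2\bigl(\|x+\rho\1\|_3^2-\|x+\rho\1\|_2^2\bigr)
        \le2\E(x+\rho\1)=2\E(x).\qedhere
\]
\end{proof}

What remains is Gross's argument \cite{Gro} in its tracial form (see \cite{Bia,OZ}, and \cite{Aud} for the reduction to positive elements). Nothing in it is new. We shall use that, by monotone convergence,
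\begin{equation}\label{eq:form}
        \E(z)=\lim_{s\downarrow0}s^{-1}\tau\bigl(z(I-P_s)z\bigr),
        \qquad z=z^*\in L_2(\M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hc}]
\emph{Necessity.} Let $u=\lambda_g+\lambda_g^*$ with $|g|=1$. Then $P_tu=e^{-t}u$ and
\[
        \|\1+\varepsilon u\|_r=1+\tfrac12(r-1)\tau(u^2)\varepsilon^2+O(\varepsilon^3).
\]
Testing on $\1+\varepsilon u$ with $\varepsilon\to0$ forces $e^{-2t}(q-1)\le p-1$.

\emph{The Stroock--Varopoulos inequality.} For $r>1$ and positive invertible $x\in\C[\F_n]$, we have
\begin{equation}\label{eq:sv}
        \E(x^{r/2})\le\frac{r^2}{4(r-1)}\,\tau(x^{r-1}Lx).
\end{equation}
Indeed, let $z\in\M$ have finitely many spectral values $\alpha_i>0$, with spectral projections $\pi_i$. The numbers $w_{ij}=\tau(\pi_iP_s\pi_j)$ are nonnegative and symmetric, and $\sum_jw_{ij}=\tau(\pi_i)$. So for real functions $f,h$,
\[
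        \tau\bigl(f(z)(I-P_s)h(z)\bigr)
        =\frac12\sum_{i,j}w_{ij}\bigl(f(\alpha_i)-f(\alpha_j)\bigr)\bigl(h(\alpha_i)-h(\alpha_j)\bigr).
\]
The Cauchy--Schwarz inequality for $\int_\beta^\alpha v^{r/2-1}\,dv$ gives
\[
        (\alpha^{r/2}-\beta^{r/2})^2\le\frac{r^2}{4(r-1)}(\alpha^{r-1}-\beta^{r-1})(\alpha-\beta),
\]
and hence
\[
        \tau\bigl(z^{r/2}(I-P_s)z^{r/2}\bigr)\le\frac{r^2}{4(r-1)}\,\tau\bigl(z^{r-1}(I-P_s)z\bigr).
\]
By norm approximation this also holds for $z=x$. Dividing by $s$ and using \eqref{eq:form} proves \eqref{eq:sv}.

\emph{Sufficiency.} For $x$ as above, put $x_t=P_tx$ and $r=r(t)=1+(p-1)e^{2t}$, so that $r'=2(r-1)$. The path $x_t$ stays in $\C[\F_n]$, is smooth in norm, and is bounded below by a positive scalar. Differentiation gives
\[
        \tau(x_t^r)\,\frac{d}{dt}\log\|x_t\|_{r(t)}
        =\frac{2(r-1)}{r^2}\Ent(x_t^r)-\tau(x_t^{r-1}Lx_t).
\]
The right-hand side is at most $0$, by Theorem \ref{thm:lsi} for $x_t^{r/2}$ and by \eqref{eq:sv}. Thus $\|P_tx\|_q\le\|x\|_p$ whenever $q\le r(t)$, which is the stated condition on $t$.

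By Kaplansky's density theorem, each positive element of $\M$ is a limit in $L_q$, and hence in $L_p$, of elements $z^*z+\varepsilon\1$ with $z\in\C[\F_n]$ and $\varepsilon>0$. So the estimate holds for all positive $x\in\M$. For arbitrary $x\in\M$, apply $P_t$ entrywise to the positive matrix $\left(\begin{smallmatrix}|x^*|&x\\x^*&|x|\end{smallmatrix}\right)$. The result is positive, so $P_tx=(P_t|x^*|)^{1/2}\,w\,(P_t|x|)^{1/2}$ for a contraction $w\in\M$. H\"older's inequality yields
\[
        \|P_tx\|_q\le\bigl\|P_t|x^*|\bigr\|_q^{1/2}\,\bigl\|P_t|x|\bigr\|_q^{1/2}\le\|x\|_p,
\]
and $\M$ is dense in $L_p(\M)$.
\end{proof}

\begin{remark}[Unbounded elements]
Inequality \eqref{eq:lsi} extends to every positive $x\in L_2(\M)$. For $k\ge1$, write $x=v+w$ with $v=\min(x,k)$. Since $vw=kw$ and $P_sv\le k\1$,
\[
        \tau\bigl(v(I-P_s)w\bigr)=\tau\bigl((k\1-P_sv)w\bigr)\ge0.
\]
Expanding $\tau(x(I-P_s)x)$ and using \eqref{eq:form}, we get $\E(v)\le\E(x)$. Thus $\Ent(v^2)\le2\E(x)$, and $\Ent(v^2)\to\Ent(x^2)$ as $k\to\infty$ by monotone convergence.
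\end{remark}

\section{Extension and discussion}\label{sec:extension}

Lemma \ref{lem:shift} involves no semigroup, so the proof of Theorem \ref{thm:lsi} gives a general principle.

\begin{theorem}[From Sobolev to log-Sobolev]\label{thm:general}
Let $(\mathcal N,\tau)$ be as in Lemma \ref{lem:shift}, let $\mathcal D\subset\mathcal N$ be a unital $*$-subalgebra, and let $\E:\mathcal D\to[0,\infty]$ be unchanged by the addition of scalars. If $\|y\|_3^2\le\|y\|_2^2+\E(y)$ for all positive $y\in\mathcal D$, then $\Ent(x^2)\le2\E(x)$ for all positive $x\in\mathcal D$.
\end{theorem}

\begin{proof}
For $x\neq0$, apply the hypothesis to $y=x+\rho\1$, with $\rho$ from Lemma \ref{lem:shift}.
\end{proof}

The two further examples in \cite{XZ} satisfy the hypothesis for the same reason as $\F_n$.

\begin{example}[Free products of copies of $\mathbb Z$ and $\mathbb Z_2$]
Here too every element is a unique reduced word, with the convention that the generator of a factor $\mathbb Z_2$ is its own inverse letter. The proof of Proposition \ref{prop:sobolev} applies without change and gives \eqref{eq:lsi} for the word length.
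\end{example}

\begin{example}[Free Gaussian algebras]
Fix an orthonormal basis of the underlying real Hilbert space. The Wick words $W_g$, indexed by finite strings $g$ of basis vectors, are orthonormal, and the Ornstein--Uhlenbeck form of $y=\sum_g\hat y(g)W_g$ is $\E(y)=\sum_g|g|\,|\hat y(g)|^2$. Let $\bar g$ be the reversal of $g$. The Wick product formula \cite[Proposition 1.25]{KNPS} says that $W_gW_h$ is the sum of $W_{a\bar c}$ over all ways of writing $g=a\bar b$ and $h=b\bar c$. For a Wick polynomial $y$ it follows that
\[
        \tau(y^3)=\Tr(H^3),\qquad H(a,b)=\hat y(a\bar b).
\]
Again $\|H\|_{\HS}^2=\|y\|_2^2+\E(y)$, so Theorem \ref{thm:general} gives the log-Sobolev inequality of Biane \cite{Bia} for positive Wick polynomials.
\end{example}

Finally, we point out why the exponent $3$ works. The order-three Taylor polynomial of $\varphi$ is a majorant, and in the variable $s+1$ it has no linear term. Its trace therefore involves only the $L_2$ and $L_3$ norms of $x+\1$. On the group side, $\tau(y^3)$ is a sum over triangles, and the weight $|g|+1$ produced by the tripods is exactly the symbol of $I+L$.

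\begin{thebibliography}{99}

\bibitem{Aud}
K.~M.~R. Audenaert, \emph{A note on the $p\to q$ norms of $2$-positive maps}, Linear Algebra Appl. \textbf{430} (2009), 1436--1440.

\bibitem{Bec}
W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{Bia}
P.~Biane, \emph{Free hypercontractivity}, Comm. Math. Phys. \textbf{184} (1997), 457--474.

\bibitem{FI}
R.~L. Frank and P.~Ivanisvili, \emph{The sharp log Sobolev inequality on finite cycles}, arXiv:2605.29035 (2026).

\bibitem{Gro}
L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Haa}
U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{JPPP}
M.~Junge, C.~Palazuelos, J.~Parcet and M.~Perrin, \emph{Hypercontractivity in group von Neumann algebras}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1183.

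\bibitem{JPPPR}
M.~Junge, C.~Palazuelos, J.~Parcet, M.~Perrin and \'E.~Ricard, \emph{Hypercontractivity for free products}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 861--889.

\bibitem{KNPS}
T.~Kemp, I.~Nourdin, G.~Peccati and R.~Speicher, \emph{Wigner chaos and the fourth moment}, Ann. Probab. \textbf{40} (2012), 1577--1635.

\bibitem{OZ}
R.~Olkiewicz and B.~Zegarli\'nski, \emph{Hypercontractivity in noncommutative $L_p$ spaces}, J. Funct. Anal. \textbf{161} (1999), 246--285.

\bibitem{PX}
G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{RX}
\'E.~Ricard and Q.~Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. \textbf{44} (2016), 867--882.

\bibitem{XZ}
X.~Xie and H.~Zhang, \emph{Sharp hypercontractivity for free group von Neumann algebras}, arXiv:2606.03423 (2026).

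\bibitem{Yao1}
G.~Yao, \emph{Sharp logarithmic Sobolev inequalities on free groups by variational comparison}, arXiv:2609.17303 (2026).

\bibitem{Yao2}
G.~Yao, \emph{Sharp quantum logarithmic Sobolev inequalities via semigroup interpolation}, arXiv:2610.25180 (2026).

\bibitem{Youn}
S.-G. Youn, \emph{Sobolev embedding properties on compact matrix quantum groups of Kac type}, arXiv:1811.10511 (2018).

\end{thebibliography}

\end{document}
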